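\documentclass[prd,amsmath,amssymb,nofootinbib,onecolumn]{revtex4}
\usepackage{color}
\newcommand{\nn}{\nonumber}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\lb}{\bar{\ell}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\vspace{0.2cm}\noindent{\color{blue}\it #1}}

\begin{document}

\title{Deeply virtual pion production beyond two-loop order:\\
threshold factorization and resummation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeply virtual pion production (DV$\pi$P) probes the polarized generalized parton
distributions of the nucleon, and its leading-twist coefficient function is known through
next-to-next-to-leading order (NNLO). In this work we extend its singular part at the partonic
thresholds $x=\pm\xi$ to all orders in $\alpha_s$. For both $\gamma_L^*p\to\pi^+n$ and
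$\gamma_L^*p\to\pi^0p$, this part factorizes into the hard coefficient of a subleading-power
quark-gluon current and the jet function of $B\to\pi$ spectator scattering. We resum the
threshold logarithms at next-to-leading logarithmic accuracy, with full color and for an
arbitrary pion distribution amplitude. Together with the NNLO kernel, this fixes the four
highest logarithms at every order, in particular the $\ln^6$ through $\ln^3$ terms of the
unknown three-loop kernel. Without using the NNLO kernel as input, the formula reproduces its
published $\ln^4$, $\ln^3$ and $\ln^2$ terms at both endpoints of the pion momentum fraction.
\end{abstract}

\maketitle

\head{Introduction.}
Hard exclusive meson production separates the flavors of the generalized parton distributions
(GPDs), and is part of the programs of {\tt JLab}, {\tt EIC} and {\tt EicC}~\cite{Review}.
For a longitudinal photon, its amplitude is a convolution of a GPD, a meson distribution
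amplitude (DA) and a perturbative coefficient function~\cite{CFS}. The next-to-leading order
(NLO) corrections to deeply virtual pion production (DV$\pi$P) are large~\cite{BM,DK}.
Chen, Feng, Jia, Song, Tang and Wang~\cite{Source} recently obtained the NNLO corrections,
using the two-loop kernel of the pion electromagnetic form factor (EMFF)~\cite{CCFJ,JiFF}.
They found that these can more than double the NLO cross section, which raises the question
of the higher orders.

More is known for two-photon processes. Three-loop nonsinglet kernels have just appeared for
deeply virtual Compton scattering (DVCS) and the photon-pion form factor~\cite{DVCS3,TFF3}.
Schoenleber~\cite{Sch} showed that near $x=\pm\xi$ the DVCS kernel is the product of the quark
form factor and a jet function, and resummed its logarithms. The DV$\pi$P and EMFF kernels
contain similar logarithms, whose resummation was left as an open question in
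Ref.~\cite{CCFJ}. The DVCS argument does not apply to them, because the on-shell quark form
factor vanishes for a longitudinal photon. The threshold factors used in $k_T$
factorization~\cite{Li} belong to a different scheme and do not determine the
$\overline{\rm MS}$ collinear kernel.

In this paper we derive the threshold factorization of the DV$\pi$P kernel, resum it at
next-to-leading logarithmic (NLL) accuracy, and obtain its leading three-loop terms. To our
knowledge these results are new. The strategy of refactorizing a coefficient function is taken
from Ref.~\cite{Sch}. The jet function and the one-loop renormalization of the operator that we
need are known from soft-collinear effective theory (SCET), where they were developed for
heavy-to-light form factors~\cite{BF,HBLN,BY} and light-like jets~\cite{BGSW}. A quark-gluon
operator of this type also controls the structure function $F_L$ at large
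$x_B$~\cite{ASS}.

\head{Threshold limit of the DV$\pi$P kernel.}
In the conventions of Ref.~\cite{Source}, the $\pi^+$ transition form factors are
\beq
\widetilde{\mathcal F}_{\pi^+}=\int_{-1}^1\!dx\int_0^1\!du\,\phi_\pi(u)
\left[e_uT(\bar u,-x,\xi)-e_dT(u,x,\xi)\right]\widetilde F^3(x,\xi,t),
\label{TFF}
\eeq
where $\bar u=1-u$ and $\widetilde F^3$ is the isovector polarized GPD. We write
\beq
T(u,x,\xi)=\frac{C_F\alpha_s}{2\xi\,uv}\,\cC(u,v),\qquad
\cC=1+\sum_{n\ge1}a_s^n\,\cC_n,\qquad
v=\frac{x+\xi}{2\xi},\qquad a_s=\frac{\alpha_s}{4\pi}.
\eeq
Thus $\cC_n=4^nT^{(n)}/T^{(0)}$ in the notation of Ref.~\cite{Source}, which provides $n\le2$.
We use the abbreviations
\beq
L=\ln v,\quad \ell=\ln u,\quad \lb=\ln\bar u,\quad L_\mu=\ln\frac{\mu^2}{Q^2},\quad
\kappa=2C_F-C_A=-\frac1{N_c},\quad b(u)=\frac{\ln\bar u}{u}.
\eeq
Throughout, $\mu_R=\mu_F=\mu$, and final results are given at $\mu=Q$.

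The threshold limit is $v\to0$ at fixed $u$. It describes the pole at $x=-\xi$ in the second
term of \eqref{TFF} and the pole at $x=\xi$ in the first. The sign $\simeq$ denotes equality up
to $v$ times powers of $L$. We work at $v>0$, and reach $x<-\xi$ through
$L\to\ln|v|-i\pi$. In that region $|v|\le(1-x_B)/x_B$, so the threshold limit governs the
absorptive part of the amplitude when $x_B\to1$.

\head{Factorization formula for the $\pi^+$ kernel.}
Our first result is that, to all orders in $\alpha_s$,
\beq
a_s\,\cC(u,v)\simeq\int_0^1\!dr\,H(r,L_\mu)\,J(r,u,L-L_\mu),\qquad
H=1+O(a_s),\quad J=a_s\,\delta(r-u)+O(a_s^2).
\label{fact}
\eeq
The hard function $H$ depends on the scale $Q^2$, and the jet function $J$ on $vQ^2$. We derive
\eqref{fact} with the usual tools of perturbative factorization, the expansion by
regions~\cite{BS} and SCET power counting~\cite{SCET}.

The kernel is the collinearly subtracted on-shell amplitude for
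\beq
\gamma_L^*+q(\bar vP)\,\bar q'(vP)\to q(\bar uP')\,\bar q'(uP'),\qquad
P^2=P'^2=0,\quad 2P\cdot P'=Q^2,
\eeq
with the photon coupled to $q$. The case of a struck antiquark follows by charge conjugation.
Every partial sum of the parton momenta has the form $\alpha P-\beta P'$ with
$\alpha,\beta\ge0$. All invariants are therefore spacelike or zero, and there is no Glauber
pinch. With $\lambda=\sqrt v$, a loop momentum can be hard, collinear to $P$ or $P'$ with
virtuality $\lambda^2Q^2$, or soft with components $\lambda^2Q$. The incoming spectator
$\bar q'(vP)$ is soft.

The soft and $P$-collinear loops vanish in dimensional regularization. To see this, write their
momenta as $\alpha P+\beta P'+k_\perp$ and rescale all of them by $\beta\to\rho\beta$,
$k_\perp\to\sqrt\rho\,k_\perp$. The external momenta entering these lines have
$\beta=k_\perp=0$, and the expanded hard and $P'$-collinear propagators depend only on their
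$\alpha$ components. Each term of the expanded integrand is thus homogeneous in $\rho$, and its
integral is scaleless. Only hard and $P'$-collinear loops remain.

The hard loops match the electromagnetic current onto operators built from the gauge-invariant
collinear quark and gluon fields $\chi$ and $\mathcal A_\perp$. Each such field, and each
$\partial_\perp$, costs a factor $\lambda$, while a soft quark field costs $\lambda^3$. We count
powers relative to the leading operator $\bar\chi_{P'}\gamma_\perp^\mu\chi_P$. This operator is
transverse and drops out for $\gamma_L^*$. At order $\lambda$ there are three possibilities.
\begin{enumerate}
\item A derivative $\partial_\perp$ acts on one of the quark fields. It gives the total
transverse momentum of that collinear sector, which is zero.
\item A $P$-collinear gluon is added. It must close into a scaleless loop.
\item A $P'$-collinear gluon with momentum fraction $r$ is added.
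\end{enumerate}
In the last case, chirality conservation and rotational invariance about the collision axis
leave one longitudinal structure,
\beq
O(r)=\bar\chi_{P'}(\bar r)\,\gamma_\perp\!\cdot\!\mathcal A_{\perp,P'}(r)\,\chi_P .
\label{op}
\eeq
We call its coefficient $H(r)$, normalized to the tree-level value, which is independent of $r$.

The soft spectator must then be absorbed by the $P'$-collinear sector. At lowest power this
requires one insertion of the SCET interaction $\mathcal L^{(1)}_{\xi q}$, which costs another
factor $\lambda$. The total, $\lambda^2$, is the power of the tree-level pole $1/v$. More fields
at the hard vertex, more insertions, or a direct attachment of the spectator to the hard vertex
all cost at least $\lambda^3$. The bare amplitude is therefore the convolution of $H(r)$ with
the matrix element of $O(r)$ and one $\mathcal L^{(1)}_{\xi q}$. In this matrix element $\chi_P$
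only supplies a spinor and a color index. Up to normalization, it is the jet function of
spectator scattering in $B\to\pi$ form factors~\cite{BF,HBLN,BY}, with $2E\omega$ replaced by
$vQ^2$.

The $r$ integral has no endpoint divergence. A pole of $H$ at $r=0$ or $r=1$ would be a leading
soft-gluon or soft-quark singularity. Its residue would be proportional to the amplitude for
$\gamma^*_Lq\to q$ or $\gamma_L^*g\to g$, and both vanish. Hence $H$ grows at most
logarithmically at the endpoints, like the corresponding heavy-to-light coefficients. The
convolution of such coefficients with this jet function converges to all orders~\cite{BF}.

Finally, we renormalize $O(r)$ and apply the collinear subtractions of the DA and the GPD. The
latter act on $u$ and $v$, hence on $J$ alone, and they do not turn regular terms into $1/v$
poles. This gives \eqref{fact}. The scheme for evanescent operators only moves finite terms
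between $H$ and $J$, and none of the results below depends on it.

\head{Factorization formula for the $\pi^0$ kernel.}
The nonsinglet $\pi^0$ kernel is $T(\bar u,-x,\xi)-T(u,x,\xi)$, so \eqref{fact} applies to it.
From two loops on there is also a pure singlet kernel $T^{\rm PS}_{\pi^0}$, in which the incoming
pair annihilates~\cite{Source}. The isovector projection $(u\bar u-d\bar d)/\sqrt2$ removes
these graphs unless the photon couples to the outgoing quark line. That line must then enter
and leave the hard subgraph. The incoming line must leave it too, as a third $P'$-collinear field
or as the soft spectator. Either case costs at least $\lambda^3$. Hence $T^{\rm PS}_{\pi^0}$ has
no pole at $x=\pm\xi$ at any order, and \eqref{fact} gives the complete leading threshold
singularity for $\pi^0$ production as well.

\head{Description of the resummation.}
Our second result is
\beq
\cC\simeq e^{S}R,\qquad R=1+\sum_{n\ge1}a_s^n\sum_{j=0}^{n}r_{nj}(u)L^j,\qquad
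S=\int_L^0\!dl\,\Gamma_c\big(a_s(l)\big)\,(l-L).
\label{master}
\eeq
All double logarithms are in the $u$-independent exponent $S$. Here $a_s(l)$ is the coupling at
$\mu^2=e^lQ^2$, and $\Gamma_c=2C_Fa_s(1+ka_s+\dots)$ is the cusp anomalous dimension, with
$k=(67/9-2\zeta_2)C_A-10n_L/9$. With $y=1+\beta_0a_sL$, two-loop running gives
\beq
S_{\rm NLL}=\frac{2C_F}{\beta_0^2}\left[\frac{y\ln y-y+1}{a_s}
+\Big(k-\frac{\beta_1}{\beta_0}\Big)(y-1-\ln y)+\frac{\beta_1}{2\beta_0}\ln^2y\right].
\label{SNLL}
\eeq
The terms of $R$ with $j=n$ sum to
\beq
R_{\rm NLL}=e^{2\gamma_E\eta}\frac{\Gamma(1+\eta)}{\Gamma(1-\eta)}\;
e^{-\tau M}e^{-\tau K}\one,\qquad
\tau=-\frac{\ln y}{\beta_0},\quad \eta=2C_F\tau,\quad M=V+2C_F-\beta_0,
\label{RNLL}
\eeq
where $\one$ is the constant function of $u$. We now define the operators $K$ and $V$ and derive
these formulas.

Soft gluons couple only to the total color of each collinear sector of $O(r)$. The logarithm in
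its anomalous dimension is therefore the quark cusp term at all orders~\cite{HBLN}, and
\beq
\frac{dH}{dL_\mu}=\left[-\Gamma_cL_\mu+a_s(K-C_F)+O(a_s^2)\right]H,\qquad K=C_AA+\kappa B .
\label{RGH}
\eeq
The one-loop operators, constructed in Appendix~\ref{appA}, are
\begin{subequations}
\label{Kdef}
\begin{align}
(Af)(r)={}&\int_0^r\!ds\,\frac sr\Big(\frac1{r-s}+1+r\Big)[f(r)-f(s)]
+\int_r^1\!ds\,\frac{r\bar s}{s\bar r}\Big(\frac1{s-r}+1+s\Big)[f(r)-f(s)],\\
(Bf)(r)={}&(\ln\bar r-1)f(r)+(Xf)(r),\\
(Xf)(r)={}&\frac r{\bar r}\int_0^{\bar r}\!ds\,sf(s)
+\frac1r\int_{\bar r}^1\!ds\,\frac{\bar s}{s}\,(r+s+rs-1)f(s).
\end{align}
\end{subequations}
They satisfy $A\one=0$ and $B\one=b$, so $K\one=\kappa b$.

Scale independence of \eqref{TFF} requires
$d(a_s\cC)/dL_\mu=-[a_s(V_u+V_v)+O(a_s^2)]\,a_s\cC$. In our normalization the
Efremov-Radyushkin-Brodsky-Lepage operator is $V=C_F(3+2\ell+2W)$, with
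\beq
(Wf)(u)=\int_0^u\!ds\,\Big(1+\frac1{u-s}\Big)[f(s)-f(u)]
+\int_u^1\!ds\,\Big(\frac1{s-u}-\frac1s-\frac u{\bar u}\Big)[f(s)-f(u)].
\label{Wdef}
\eeq
Applying it to a power $v^z$ at small $v$ shows that
\beq
V_v\simeq C_F\left[3+2L-2h(\partial_L)\right],\qquad
h(z)=\psi(1+z)+\psi(1-z)+2\gamma_E=-2\zeta_3z^2+\dots,
\label{Vsmall}
\eeq
where $h$ is familiar from the evolution of the $B$-meson DA~\cite{LN}. The anomalous dimension
of $J$ is the difference of those of $a_s\cC$ and $H$:
\beq
\frac{dJ}{dL_\mu}=-\Big\{\Gamma_c\,(L-L_\mu)
+a_s\left[2C_F+K_r^{T}+V_u-2C_Fh(\partial_L)\right]+O(a_s^2)\Big\}J .
\label{RGJ}
\eeq
The omitted terms contain no explicit logarithm. Indeed, $J$ depends on $L$ only through
$L-L_\mu$, and \eqref{RGH} fixes the explicit $L_\mu$ dependence.

To solve \eqref{RGJ}, set $J=\exp[\int_L^{L_\mu}dl\,\Gamma_c\,(l-L)]\,\widetilde J$. The function
$\widetilde J$ obeys \eqref{RGJ} without the cusp term and with
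$\partial_L\to\partial_L-\int_L^{L_\mu}dl\,\Gamma_c$. Its boundary value at $L_\mu=L$ is a series
in $a_s(L)$ without logarithms. Now iterate the equation. Each integration, and each factor
$\int dl\,\Gamma_c$, supplies at most one logarithm per power of $a_s$, while $\partial_L$ removes
a logarithm. Since $H$ has no large logarithm at $L_\mu=0$, this establishes \eqref{master},
including the restriction $j\le n$.

The same counting shows that the terms with $j=n$ need only the tree-level boundary values,
one-loop kernels and one-loop running, with $\partial_L$ dropped. The operators $K^T_r$ and $V_u$
commute because they act on different variables, and $\int_L^0dl\,a_s(l)=\tau$. At this accuracy
\beq
\widetilde J=a_se^{\beta_0\tau}\exp\Big[\int_0^\eta\!dz\,h(z)\Big]\,
e^{-\tau(2C_F+K_r^T+V_u)}\,\delta(r-u).
\eeq
Integrating against $H=\one$ gives \eqref{RNLL}.

\head{Results at two and three loops.}
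Define $m_n=\sum_{j}\binom njM^{n-j}K^j\one$. Expanding \eqref{RNLL} gives
\beq
r_{11}=m_1,\qquad r_{22}=\frac{m_2-\beta_0m_1}{2},\qquad
r_{33}=\frac{m_3}{6}-\frac{\beta_0m_2}{2}+\frac{\beta_0^2m_1}{3}+\frac{16}{3}\zeta_3C_F^3 .
\label{rnn}
\eeq
With $g=C_F(5+2\ell)-\beta_0$,
\beq
m_1=g+\kappa b,\qquad
m_2=g^2+2\kappa gb+4C_F^2\,W\ell+4C_F\kappa\,Wb+C_A\kappa\,Ab+\kappa^2Bb .
\label{m12}
\eeq
The four functions in $m_2$ are given in closed form in \eqref{closed}.

At one loop we obtain $\cC_1\simeq C_FL^2+r_{11}L+r_{10}$. Both logarithms agree, for every $u$,
with the $v\to0$ limit of the NLO kernel, Eqs.~(20) and (21) of Ref.~\cite{BM}. That kernel also
supplies the constant,
\beq
r_{10}=C_F\Big(\ell^2+6\ell-\frac{\ell}{\bar u}-\frac{28}{3}\Big)+\beta_0\Big(\frac53-\ell\Big)
+\kappa\Big[b-\frac{10}{3}+\frac{\zeta_2+(u-\bar u)\big(\Li(\bar u)-\Li(u)\big)}{u}\Big].
\label{r10}
\eeq

At two loops,
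\beq
\cC_2\simeq\frac{C_F^2}{2}L^4+C_F\Big(r_{11}-\frac{\beta_0}{3}\Big)L^3
+\left[C_F(k+r_{10})+r_{22}\right]L^2+r_{21}L+r_{20}.
\label{C2}
\eeq
The first three coefficients use no information from the two-loop amplitude, so they test the
factorization formula. For explicit numbers we take $N_c=n_L=3$, so that $\beta_0=9$,
$\beta_1=64$ and $k=19-\pi^2$. Using \eqref{limits}, we find
\begin{subequations}
\label{check}
\begin{align}
\cC_2\big|_{u\to0}&\simeq\frac89L^4+\Big(\frac{32}{9}\ell-\frac{20}{3}\Big)L^3
+\Big(\frac{16}{3}\ell^2-20\ell+\frac{367}{9}-\frac{40\pi^2}{27}\Big)L^2+O(L),\\
\cC_2\big|_{u\to1}&\simeq\frac89L^4-\Big(\frac49\lb+\frac{64}{9}\Big)L^3
+\Big(-\frac5{36}\lb^2+\frac83\lb+\frac{727}{18}-\frac{89\pi^2}{54}\Big)L^2+O(L).
\end{align}
\end{subequations}
The diagrammatic results for these limits are $8/9$ times the square brackets in Eqs.~(A2a) and
(A2b) of Ref.~\cite{CCFJ}, with $(x,y)=(v,u)$ and $L_\mu=0$. Every coefficient in \eqref{check}
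agrees with them. The second line tests the convolution in \eqref{fact}: treating $r_{11}$ as a
multiplicative anomalous dimension would give $+1/18$ for the coefficient of $\lb^2L^2$, instead
of $-5/36$.

At three loops, \eqref{master} gives the new result
\begin{align}
\cC_3\simeq{}&\frac{C_F^3}{6}L^6+C_F^2\Big(\frac{r_{11}}{2}-\frac{\beta_0}{3}\Big)L^5
+C_F\Big[C_F\Big(k+\frac{r_{10}}{2}\Big)+r_{22}-\frac{\beta_0r_{11}}{3}
+\frac{\beta_0^2}{6}\Big]L^4\nn\\
&+\Big\{r_{33}+C_F\Big[r_{21}+kr_{11}-\frac{\beta_1+\beta_0(2k+r_{10})}{3}\Big]\Big\}L^3+O(L^2).
\label{C3}
\end{align}
The first three coefficients are explicit functions of $u$. The fourth involves $r_{33}$ from
\eqref{rnn} and $r_{21}$, which by \eqref{C2} is the coefficient of $L$ in the known NNLO kernel.
We have not extracted $r_{21}$ at general $u$.

The same ingredients fix the terms $L^{2n},\dots,L^{2n-3}$ at every order $n$. The number $2n-j$
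attached to $a_s^nL^j$ is additive in products and nonnegative in \eqref{master}. It is at most
three only for terms of $S_{\rm NLL}$ and for $r_{11}$, $r_{10}$, $r_{22}$, $r_{21}$ and $r_{33}$.

For $v\ll u\ll1$, all four three-loop coefficients can be written out. There
$K^j\one\to(-\kappa)^j$, and $V_u$ takes the form \eqref{Vsmall}. Hence $m_1\to8\ell/3-2$,
$m_2\to m_1^2$ and $m_3\to m_1^3+32\zeta_3C_F^3$. Equation~(A2a) of Ref.~\cite{CCFJ} gives
\beq
r_{21}\to\frac89\Big[4\ell^3-\frac{45}{2}\ell^2+\Big(\frac{143}{2}-\frac{10\pi^2}{3}\Big)\ell
+73\zeta_3+\frac{137\pi^2}{48}-\frac{1169}{8}\Big].
\eeq
With $\Lambda=\ln(uv)$, Eq.~\eqref{C3} becomes
\beq
\cC_3\to\frac{32}{81}\Lambda^6-\frac{64}{9}\Lambda^5
+\Big(\frac{2090}{27}-\frac{152\pi^2}{81}\Big)\Lambda^4-24\,\ell L\Lambda^2
+\Big(\frac{9056\zeta_3+1174\pi^2}{81}-\frac{13256}{27}\Big)\Lambda^3+\dots,
\label{corner}
\eeq
where the omitted terms are at most quadratic in $L$.

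\head{Convolution with the pion DA.}
Write $\phi_\pi=6u\bar u\sum_na_nC_n^{3/2}(2u-1)$ with $n$ even, and define
$\langle f\rangle_n=2\int_0^1du\,\bar u\,C_n^{3/2}(2u-1)f(u)$, so that $\langle\one\rangle_n=1$.
Then $\int du\,\phi_\pi T=3C_F\alpha_s/(2\xi v)\sum_na_n\langle\cC\rangle_n$. This projection
replaces $V$ by $-\gamma_n$, where
$\gamma_n=C_F[4\psi(n+2)+4\gamma_E-3-2/((n+1)(n+2))]$. Therefore
\beq
\langle R_{\rm NLL}\rangle_n=e^{2\gamma_E\eta}\frac{\Gamma(1+\eta)}{\Gamma(1-\eta)}\,
e^{(\gamma_n+\beta_0-2C_F)\tau}\,\Phi_n(\tau),\qquad
\Phi_n=\langle e^{-\tau K}\one\rangle_n .
\label{moments}
\eeq
Since $A\one=0$, we have $\Phi_n=1+O(1/N_c^2)$. At leading color the resummation is thus in
closed form for every Gegenbauer moment. A similar simplification is known in twist-three
evolution~\cite{ABH}.

For the lowest moment we can also control full color. As shown in Appendix~\ref{appB}, $K$ is
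symmetric and positive for the scalar product $\langle f_1f_2\rangle_0$. By the spectral theorem,
$\Phi_0$ is the Laplace transform of a probability measure on $[0,\infty)$. Its mean and variance
are
\beq
\bar K=2\kappa(1-\zeta_2)\approx0.430,\qquad
\sigma^2=4\kappa^2(3\zeta_2-1-\zeta_3-\zeta_2^2)\approx0.012 .
\label{cumulants}
\eeq
Taylor's theorem for $e^{-\tau z}$ about $z=\bar K$ then gives
\beq
\big|\Phi_0(\tau)-e^{-\bar K\tau}\big|\le\tfrac12\sigma^2|\tau|^2\qquad({\rm Re}\,\tau\ge0).
\eeq
For $1\le\alpha_s(vQ^2)/\alpha_s(Q^2)\le3$ this error is below $10^{-4}$.

Equation~\eqref{cumulants} permits an independent check of $K$. At large $x_B$, $F_L$ involves
$H^2$ with the same weight $\bar r$, and hence $\Phi_0(2\tau)$. The terms proportional to
$C_A-2C_F$ and $(C_A-2C_F)^2$ in the coefficients $g_{21}$ and $g_{22}$, which Moch and
Vogt~\cite{MV} extracted from $F_L$ through three loops, are exactly $-2\bar K$ and $2\sigma^2$.

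For the asymptotic DA, Eqs.~\eqref{C3} and \eqref{averages} give
\begin{align}
\langle\cC_3\rangle_0\simeq{}&\frac{32}{81}L^6-\Big(\frac{104}{9}-\frac{16}{27}\zeta_2\Big)L^5
+\frac{4438-580\zeta_2-56\zeta_3}{27}L^4\nn\\
&+\Big(\frac43\langle r_{21}\rangle_0-\frac{7802}{9}+\frac{4915}{27}\zeta_2
+\frac{212}{9}\zeta_3-\frac{1105}{81}\zeta_4\Big)L^3+O(L^2).
\label{asy}
\end{align}

Finally, the resummation can be combined with the full kernel of Ref.~\cite{Source}:
\beq
\cC_{\rm NNLO+NLL}=\cC_{\rm NNLO}+E-[E]_{\le2},\qquad
E=e^{S_{\rm NLL}}\left[R_{\rm NLL}+a_sr_{10}+a_s^2(r_{21}L+r_{20})\right],
\label{matched}
\eeq
where $[E]_{\le2}$ is the expansion of $E$ through $a_s^2$. This expression is exact through NNLO,
contains the whole NLL series, and has the correct four highest logarithms at every order. The
added terms apply for $\Lambda_{\rm QCD}^2/Q^2\ll|v|\ll1$. In a convolution with a GPD they should
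be switched off at large $|v|$, and the Landau singularity at $y=0$ needs a prescription, as in
DVCS~\cite{Sch}.

\head{Summary.}
We have shown that the threshold singularity of the DV$\pi^+$P and DV$\pi^0$P kernels obeys the
all-order factorization formula \eqref{fact}, and have resummed it at NLL accuracy. This extends
the NNLO result of Ref.~\cite{Source} to the NNLO+NLL kernel \eqref{matched} and yields the
three-loop terms \eqref{C3}, \eqref{corner} and \eqref{asy}. The formulas hold unchanged for the
pion EMFF, where they answer the question of Ref.~\cite{CCFJ} when one momentum fraction is
taken to its endpoint.

This is not a complete three-loop calculation. The three lowest powers of $L$ and the terms
without a threshold pole remain unknown, and the $L^2$ term requires the two-loop correction to
$K$. We have not resummed the simultaneous limit $u\sim v\to0$. We have also not evaluated
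convolutions with GPD models, so we make no claim about the size of the effect on cross sections.

\appendix

\section{The one-loop evolution kernel}
\label{appA}

The one-loop anomalous dimension of $O(r)$ is a sum over pairs of partons~\cite{HBLN,BY,BGSW}.
The two pairs that contain $\chi_P$ give dipole logarithms, so that
\beq
\frac{dH}{dL_\mu}=a_s\Big[C_A\ln\frac{rQ^2}{\mu^2}+\kappa\ln\frac{\bar rQ^2}{\mu^2}
-3C_F+\mathcal E\Big]H .
\label{pairs}
\eeq
Here $\mathcal E$ is the conformally invariant kernel of a collinear quark and gluon with opposite
helicities in a color triplet~\cite{BFLK}. The field strength is proportional to
$r\mathcal A_\perp$, so the eigenfunctions are $H=rp_n(r)$ with $p_n={}_2F_1(-n,n+4;3;r)$. The
known eigenvalues are
\beq
\mathcal E_n=C_A\Big[\psi(n+3)+\psi(n+2)+2\gamma_E-\frac{2}{(n+1)(n+3)}\Big]
+\kappa\,\frac{2(-1)^n}{(n+1)(n+2)(n+3)} .
\label{En}
\eeq
We convert them into operators acting on $c=H/r$. The $p_n$ are eigenfunctions of the Casimir
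operator $Dc=-(r^3\bar r^2c')'/(r^2\bar r)$, with eigenvalues $n(n+4)$.

The $\psi$ terms correspond to the standard invariant kernel
\beq
(\mathcal E_ac)(r)=\int_0^1\frac{dz}{\bar z}\left[2c(r)-z^2c(zr)-z\,c(1-z\bar r)\right],
\eeq
whose eigenvalue follows from its action on the leading power $r^n$.

The next term is $-\mathcal E_b$, with $\mathcal E_b=2(D+3)^{-1}$. The equation $(D+3)c=0$ has the
solutions $c_1=1/\bar r$ and $c_2=(1+r)/r^2$, which obey $r^3\bar r^2(c_1'c_2-c_1c_2')=2$. The
Green function is therefore
\beq
(\mathcal E_bc)(r)=\frac{1+r}{r^2}\int_0^r\!ds\,s^2c(s)
+\frac1{\bar r}\int_r^1\!ds\,\bar s(1+s)\,c(s).
\eeq

For the last term of \eqref{En}, consider $(\mathcal E_cc)(r)=\int_0^1ds\,s^2\bar s\,G(r,s)c(s)$
with
\beq
G=\frac{\theta(1-r-s)}{\bar r\bar s}+\theta(r+s-1)\,\frac{(1+r)(1+s)-2}{r^2s^2}.
\eeq
On each side of the line $r+s=1$, $G$ is a sum of products $f(r)f(s)$, where $f=c_1$, $c_2$ or
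$1/r^2$ solves an eigenvalue equation for $D$. On that line $G$ is continuous and
$r\bar r=s\bar s$, so the contact terms in $D_rG$ and $D_sG$ coincide. Thus $\mathcal E_c$ commutes
with $D$. Its eigenvalue, read off at $r=0$, is $\int_0^1ds\,s^2p_n=2(-1)^nn!/(n+3)!$, as
required.

In terms of $H=rc$, the operator $\mathcal E_c$ becomes $X$. On the constant function $H=\one$,
\beq
\mathcal E_a\to1-\frac{\ln r}{\bar r},\qquad
\mathcal E_b\to-\frac{r\ln r}{\bar r},\qquad
X\one=1+\frac{\bar r}{r}\ln\bar r .
\eeq
Hence $A=\mathcal E_a-\mathcal E_b+\ln r-1$ annihilates constants and has the subtracted form in
\eqref{Kdef}, and $B\one=b$. Since $C_A+\kappa=2C_F$, Eq.~\eqref{pairs} reduces to \eqref{RGH}.

\section{Iterated kernels and their moments}
\label{appB}

Comparing \eqref{Kdef} with \eqref{Wdef} gives
\beq
Af=-Wf-f+\frac1{u\bar u}\int_0^u\!ds\,\bar sf(s)-\frac u{\bar u}\int_0^1\!ds\,\bar sf(s).
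\eeq
To act on $b$ we use the integrals
\begin{align}
\int_0^u\!ds\,\frac{b(s)-b(u)}{u-s}&=\frac{\lb^2}{2u},&
\int_u^1\!ds\,\frac{b(s)-b(u)}{s-u}&=-\frac{\Li(u)}{u},\nn\\
\int_0^u\!ds\,b(s)&=-\Li(u),&
\int_u^1\!ds\,\frac{b(s)}{s}&=\ell+\frac{\bar u\lb}{u}.
\end{align}
The functions that enter \eqref{m12} are then
\begin{subequations}
\label{closed}
\begin{align}
W\ell&=\Li(\bar u)-\zeta_2+\frac{u\ell}{\bar u},\\
Wb&=\frac{\lb^2/2-\ell\lb-\bar u\lb}{u}-\ell-\frac{\Li(u)}{u\bar u}+\frac{u\zeta_2}{\bar u},\\
Ab&=1+\ell+\frac{\bar u\lb+\ell\lb-\lb^2/2}{u},\\
Bb&=1-\ell-\frac{\ell}{\bar u}+\frac{\lb^2-(1+\bar u)\lb+2\Li(\bar u)-2\zeta_2}{u}.
\end{align}
\end{subequations}
Their endpoint limits, and those of $r_{10}$ for $N_c=n_L=3$, are
\beq
\begin{array}{c|ccccc}
 & W\ell & Wb & Ab & Bb & r_{10}\\ \hline
u\to0\; & 0 & 0 & 0 & 1 & \;\frac43\ell^2-2\ell+\frac{10}{3}-\frac{\pi^2}{9}\\[3pt]
u\to1\; & \;-1-\zeta_2\; & \;\frac12\lb^2-\lb+1-2\zeta_2\; & \;1-\frac12\lb^2\; &
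\;\lb^2-\lb+2-2\zeta_2\; & 5-\frac13\lb
\end{array}
\label{limits}
\eeq

Next we show that $K$ is positive. Write $(Af)(r)=\int ds\,\alpha(r,s)[f(r)-f(s)]$. By
\eqref{Kdef}, $\bar r\alpha(r,s)$ is symmetric and nonnegative, so
\beq
\langle fAf\rangle_0=\int\!dr\,ds\,\bar r\,\alpha(r,s)\,[f(r)-f(s)]^2\ge0 .
\eeq
The operator $X$ is symmetric for the same weight, and its eigenvalues do not exceed $1/3$.
Therefore $\kappa B=(1-X-\ln\bar r)/N_c$ is positive too. In \eqref{moments}, $K$ is understood as
the self-adjoint operator defined by this positive quadratic form.

By symmetry, the first three moments of $K$ are $\kappa\langle b\rangle_0$,
$\kappa^2\langle b^2\rangle_0$ and $\kappa^2\langle bKb\rangle_0$. From \eqref{closed},
\begin{align}
\langle b\rangle_0&=2(1-\zeta_2),&
\langle bAb\rangle_0&=2+8\zeta_2-8\zeta_3-5\zeta_4,\nn\\
\langle b^2\rangle_0&=4(\zeta_2-\zeta_3),&
\langle bBb\rangle_0&=2-12\zeta_2+8\zeta_3+5\zeta_4 .
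\end{align}
The integrals of weight four used here are
\beq
\int_0^1\!du\,\frac{\bar u}{u^2}\left\{\ell\lb^2,\;\;\lb^3,\;\;\lb\,[\Li(\bar u)-\zeta_2]\right\}
=\left\{2\zeta_2-4\zeta_3+\tfrac12\zeta_4,\;\;6\zeta_4-6\zeta_3,\;\;
3\zeta_3-\tfrac74\zeta_4\right\}.
\eeq
As a check, direct integration of \eqref{closed} gives $\langle Ab\rangle_0=0$ and
$\langle Bb\rangle_0=\langle b^2\rangle_0$, as symmetry requires.

Since $\gamma_0=0$, we have $\langle m_n\rangle_0=\langle(2C_F-\beta_0+K)^n\one\rangle_0$. For
$N_c=n_L=3$, Eq.~\eqref{rnn} and the NLO result for the asymptotic DA, Eq.~(21) of
Ref.~\cite{DK}, yield
\begin{align}
\langle r_{11}\rangle_0&=-7+\frac23\zeta_2,&
\langle r_{10}\rangle_0&=\frac{23}{2}+\frac43\zeta_2-2\zeta_3,\nn\\
\langle r_{22}\rangle_0&=\frac{502}{9}-7\zeta_2-\frac29\zeta_3,&
\langle r_{33}\rangle_0&=-\frac{4168}{9}+\frac{1795}{27}\zeta_2+\frac{140}{9}\zeta_3
-\frac{25}{81}\zeta_4 .
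\label{averages}
\end{align}
Inserting these values into \eqref{C3} gives \eqref{asy}.

\end{document}
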